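# The strong coarse Menger conjecture holds on every surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph of Euler genus at most $g$ and let $S,T\subseteq V(G)$. We prove that either $G$ has $k$ $S$–$T$ paths pairwise at distance more than $d$, or at most $k-1$ balls of radius $\kappa(g,k)\,d$ meet every $S$–$T$ path. This proves a conjecture of Nguyen, Scott and Seymour that was open even for planar graphs. We also show that $\kappa$ must grow with $k$, even for planar graphs.

## 1. Introduction

The coarse Menger conjecture [2, 7] asserts that a graph either has $k$ $S$–$T$ paths pairwise at distance more than $d$, or has $k-1$ balls that meet every $S$–$T$ path, with radius bounded in terms of $k$ and $d$. This is the *strong* form. The *weak* form allows any bounded number of balls. The strong form holds for $k=2$ [2, 7], but both forms are false in general [10, 11]. Nguyen, Scott and Seymour conjectured that the strong form holds on every fixed surface [12, Conjecture 1.2].

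**Previous results.** On surfaces, only the weak form was known in general.

- Blažej, Pilipczuk and Protopapas [3] proved it with balls of radius $d$. They need $d^{O(1)}2^{O(k\log k)}$ balls for planar graphs, and a number doubly exponential in $k$ on other surfaces.
- Liu [8] proved it for every proper minor-closed class, with $f(k)$ balls of radius $O(d)$ for some function $f$.

The strong form was known in the following cases.

- Planar graphs with $S\cup T$ on one face (Nguyen, Scott and Seymour [12]).
- Graphs of bounded path-width, series-parallel graphs, and graphs excluding certain other planar minors (Divoux, Nguyen, Scott and Seymour [6]).
- Graphs whose cycle space is generated by cycles of bounded length, such as planar graphs with bounded face size (Albrechtsen [1]).

**New results.** We prove the conjecture. The number of balls is optimal, the radius is linear in $d$, and edges may have arbitrary lengths.

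**Theorem 1.** *For all integers $g\ge0$ and $k\ge1$ there is a constant $\kappa=\kappa(g,k)$ with the following property. Let $G$ be a finite graph of Euler genus at most $g$ with positive edge lengths, let $S,T\subseteq V(G)$, and let $d>0$. Then either*

1. *there are $k$ $S$–$T$ paths pairwise at distance more than $d$, or*
2. *there is $X\subseteq V(G)$ with $|X|\le k-1$ such that every $S$–$T$ path is at distance at most $\kappa d$ from $X$.*

Unlike the weak form in [8], Theorem 1 cannot extend to all proper minor-closed classes, because the counterexamples of [10] have tree-width at most six. Also, unlike the radii in [3, 8], our radius depends on $k$. With $k-1$ balls this is unavoidable.

**Theorem 2.** *Let $h\ge1$, let $k=2^h+1$, and let $d\ge2$ be even. There is a planar graph with unit edge lengths and vertex sets $S,T$ such that there are no $k$ $S$–$T$ paths pairwise at distance more than $d$, and no $k-1$ balls of radius less than $\frac d4\log_2(k-1)$ meet every $S$–$T$ path.*

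The strong coarse Menger property is preserved by quasi-isometries [8, Lemma 9.1], and string graphs are uniformly quasi-isometric to planar graphs [4, 5]. So Theorem 1 also gives the strong form for string graphs.

**Method and credit.** We first reduce to $|S|=|T|=k$. We then induct by cutting the surface along short curves, as Robertson and Seymour did for disjoint paths [13]. An approach of this kind was suggested in [11]. When no cut simplifies the instance, we draw suitable arcs in the surface and convert them into distant paths using a Lipschitz map to a tree. This step is inspired by Schrijver's cohomology method [14].

The idea of contracting short obstructions and then applying Menger's theorem comes from [12], and our "legal walks" correspond to the "booms" there. Theorem 2 adapts the binary tree of [10]. The proofs use only Menger's theorem and standard facts about surfaces (see [9]). We make no attempt to optimize $\kappa$.

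## 2. Reductions valid in all graphs

Graphs are finite, have positive edge lengths, and may have loops and parallel edges. By rescaling, **we assume $d=1$** until Section 7. A family of paths is *scattered* if its members are pairwise at distance more than $1$. If $|A|=|B|$, an *$A$–$B$ linkage* is a family of $|A|$ disjoint $A$–$B$ paths. Each vertex of $A\cap B$ forms a one-vertex path of such a linkage.

We write $G/F$ for the graph obtained by contracting an edge set $F$; the other edges keep their lengths. Contraction does not increase distances, so scattered paths in $G/F$ lift to scattered paths in $G$.

Call $(G,A,B)$ *$N$-robust* if, for every $F\subseteq E(G)$ of total length at most $N$, there is an $A$–$B$ linkage such that no component of $(V(G),F)$ meets two of its paths. Equivalently, $G/F$ has $|A|$ disjoint paths between the images of $A$ and $B$.

A *type* is a triple $(g,c,t)$ of nonnegative integers with $c\le t$. Types are ordered lexicographically. For $Z\subseteq V(G)$, the pair $(G,Z)$ *has type* $(g,c,t)$ if $|Z|\le t$ and $G$ embeds in a closed surface of Euler genus at most $g$ so that $Z$ is covered by the boundaries of at most $c$ faces. Contracting edges and shrinking $Z$ preserve this property.

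Most of the paper proves the following statement.

**Theorem 3.** *For every type $(g,c,t)$ there is $N=N(g,c,t)$ such that, if $(G,A\cup B)$ has this type and $(G,A,B)$ is $N$-robust, then $G$ has a scattered $A$–$B$ linkage.*

### Choosing the ends of the paths

Call $(S,T)$ *$(j,\rho)$-separable* if some union of at most $j$ balls of radius $\rho$ meets every $S$–$T$ path.

**Lemma 4.** *Let $q=2k^2$. If $(S,T)$ is not $(k-1,q^k\rho_0)$-separable, then there is $A\subseteq S$ with $|A|=k$ such that $(A,T)$ is not $(k-1,\rho_0)$-separable.*

*Proof.* For $j=1,\dots,k$ we find $A_j\subseteq S$ of size $j$ such that $(A_j,T)$ is not $(j-1,q^{k-j}\rho_0)$-separable. For $j=1$, take the first vertex of any $S$–$T$ path.

Given $A_j$ with $j<k$, put $\rho=q^{k-j-1}\rho_0$. If $A_j$ cannot be extended, then for every $s\in S$ there is a union $X_s$ of at most $j$ balls of radius $\rho$ that meets every $(A_j\cup\{s\})$–$T$ path. Let $X=\bigcup_sX_s$. Let $Y$ be the set of $y\in X$ for which some $y$–$T$ path meets $X$ only in $y$.

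The set $Y$ meets every $S$–$T$ path, so it is not covered by $j$ balls of radius $q\rho$. Hence it contains vertices $y_0,\dots,y_j$ pairwise at distance more than $q\rho$. Choose $s_i$ with $y_i\in X_{s_i}$.

Contract all edges inside each of the at most $j(j+1)$ balls that form $X_{s_0},\dots,X_{s_j}$, and denote images by primes. Each new vertex represents a set of diameter at most $2\rho j(j+1)\le q\rho$. So the $y_i'$ are distinct, and no $j-1$ vertices meet all $A_j'$–$T'$ paths. By Menger's theorem there are $j$ disjoint $A_j'$–$T'$ paths. Each $X_{s_i}'$ has at most $j$ vertices and meets all $A_j'$–$T'$ paths, so it consists of exactly one vertex from each of these $j$ paths.

Two vertices $y_a',y_b'$ lie on the same path $P$, say with $y_a'$ first. Follow $P$ to $y_a'$, and then follow the image of a $y_a$–$T$ path that meets $X$ only in $y_a$. This gives an $A_j'$–$T'$ walk avoiding $X_{s_b}'$, a contradiction. ∎

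**Proof of Theorem 1 from Theorem 3.** Put $N=N(g,2k,2k)$ and $\kappa=q^{2k}N$. Suppose $(S,T)$ is not $(k-1,\kappa)$-separable. Applying Lemma 4 once on each side gives $k$-element sets $A\subseteq S$ and $B\subseteq T$ such that $(A,B)$ is not $(k-1,N)$-separable.

If $F$ has total length at most $N$, every component of $(V(G),F)$ lies in a ball of radius $N$. So Menger's theorem in $G/F$ shows that $(G,A,B)$ is $N$-robust. Theorem 3 now gives the paths. ∎

### Gluing

Call $(G,Z)$ *good* if, for all $A,B\subseteq Z$ that admit an $A$–$B$ linkage, there is a scattered one. Pairs with $|Z|\le1$ are good, and so are disjoint unions of good pairs. Taking $A=B=Z$ shows that, in a good pair, distinct vertices of $Z$ are at distance more than $1$.

**Lemma 5.** *Suppose Theorem 3 holds for $(g,c,t)$ with constant $N$, and $(G,Z)$ has this type. Then contracting some edge set of total length at most $4^tN$ makes $(G,Z)$ good.*

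*Proof.* Start with $F=\emptyset$. Call a pair $A,B\subseteq Z$ with $|A|=|B|$ *alive* if $G/F$ has $|A|$ disjoint paths between their images. If the contracted pair is not good, the images of some alive pair have no scattered linkage, and so are not $N$-robust. Adding edges of total length at most $N$ to $F$ kills that pair. Dead pairs stay dead, so the process stops within $4^t$ steps. ∎

**Lemma 6.** *Let $(G',Z')$ be good. Obtain $G$ by making any identifications among vertices of $Z'$, and let $X$ be the image of $Z'$. Then $(G,X)$ is good.*

*Proof.* The *copies* of $x\in X$ are its preimages in $Z'$. Let $\mathcal P$ be an $A$–$B$ linkage in $G$ with $A,B\subseteq X$, directed from $A$ to $B$. Call $x\in X$ *active* if it is an end of a path of $\mathcal P$, or if a path enters and leaves it through different copies. For each inactive $x$, designate one copy as *free*, choosing the copy used by $\mathcal P$ if there is one.

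Break the nontrivial paths of $\mathcal P$ at the active vertices, obtaining disjoint directed paths in $G'$. Add each non-free vertex of $Z'$ that is not on these paths as a one-vertex path. The result is an $A'$–$B'$ linkage, where $A'\cup B'$ is the set of non-free vertices of $Z'$. Let $\mathcal Q$ be a scattered $A'$–$B'$ linkage.

Let $H\subseteq G$ consist of the active vertices and the images of the nontrivial paths of $\mathcal Q$. Each active vertex has the same indegree and outdegree in $H$ as in $\mathcal P$. Every other vertex of $H$ has indegree and outdegree one. So the components of $H$ are an $A$–$B$ linkage and possibly some cycles.

Suppose a path $Y$ of length at most $1$ joins two components of $H$. It contains at most one vertex of $X$, because distinct vertices of $Z'$ are at distance more than $1$. If it contains none, it lifts to a path joining two members of $\mathcal Q$, which is impossible. So it contains exactly one vertex $x\in X$, which splits it into two halves.

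Each nontrivial half lifts to a path from a copy $x'$ of $x$ to a nontrivial $Q\in\mathcal Q$. If $x'$ is not free, it is an end of a member of $\mathcal Q$. That member must be $Q$, and hence $x$ is active.

Consequently, if $x$ is active, both ends of $Y$ lie in the component of $H$ containing $x$. If $x$ is inactive, $Y$ lifts through the free copy to a path joining two members of $\mathcal Q$. Both cases are contradictions. ∎

## 3. Maps

Let $\Sigma$ be a compact connected surface with nonempty boundary. Its boundary circles are called *cuffs*. Its Euler genus is that of the closed surface obtained by capping the cuffs. A *collar* of a cuff $C$ is a closed annulus in $\Sigma$ bounded by $C$ and a circle disjoint from $\partial\Sigma$; it need not be thin.

We use two standard facts. A simple closed curve in an annulus has winding number $0$ or $\pm1$. If a cuff is freely homotopic to a power of a different cuff, then $\Sigma$ is an annulus.

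A *map* is a connected graph $G$ embedded in $\Sigma$ with the following properties.

- $G\cap\partial\Sigma$ is a set $Z$ of $t\ge2$ vertices, the *terminals*, and every cuff contains a terminal. The terminals divide the cuffs into *segments*.
- Every *face*, meaning a component of $\Sigma\setminus(G\cup\partial\Sigma)$, is an open disc incident with at most one segment.

The type of the map is $(g,c,t)$, where $\Sigma$ has Euler genus $g$ and $c$ cuffs. In Sections 3–5 we fix a map and sets $A,B$ with $A\cup B=Z$ and $|A|=|B|=k$. For a cuff $C$, put
$$p(C)=\bigl|\,|A\cap C|-|B\cap C|\,\bigr|.$$

**The auxiliary graph.** Extend $G$ to an embedded graph $R$ by placing a *face node* in every face and joining it to each corner of that face by a *radial edge*. If the face is incident with a segment, place its node on the segment and use the two halves of the segment as radial edges. A cuff with $m$ terminals is then a cycle of $2m$ radial edges. The radial edges form a connected spanning subgraph of $R$.

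For a walk $\gamma$ in $R$, let $r(\gamma)$ be half its number of radial edges, counted with multiplicity.

Define weights $w$ on $R$ as follows. A radial edge has weight $1/2$, and an edge of $G$ of length $\ell$ has weight $\ell/(2t)$. In addition, every edge with an end on $\partial\Sigma$ receives extra weight $t+1$. The cuffs have total weight $2t^2+3t\le5t^2$. "Length" always refers to the original lengths in $G$.

A cycle $L$ of $R$ is *tight* if it bounds a collar together with a cuff $C$ such that $p(C)\ge2$ and $w(L)<p(C)+1$.

**Cutting.** Let $K$ be a connected subgraph of $R$ that has an edge and contains every cuff it meets. Cutting $\Sigma$ along $K$ produces compact surfaces $U$. In each $U$, take the preimage of $G$ and contract its edges lying on $\partial U$. Call the result $G_U$, and let $Z_U$ be the set of its vertices that come from $\partial U$. The pairs $(G_U,Z_U)$ are the *pieces*.

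The graph $G/(E(K)\cap E(G))$ is obtained from the disjoint union of the pieces by identifying vertices of $\bigcup_U Z_U$. A boundary circle of $U$ with $j$ face nodes contributes $\max(1,j)$ vertices to $Z_U$. The piece has type $(g_U,c_U,|Z_U|)$, where $U$ has Euler genus $g_U$ and $c_U$ cuffs.

Suppose $b_U$ boundary circles of $U$ come from $K$. Since $K$ is connected, each such circle after the first accounts for a handle, so $\sum_U(b_U-1)\le g$. The number of face nodes on all these circles is at most the number of radial edges of $K$. Therefore
$$\sum_U(|Z_U|-1)\le g+t+2w(K).\tag{1}$$

The map is *reducible* if, for some such $K$ with $w(K)\le400t^3$, every piece has a type smaller than $(g,c,t)$. Otherwise it is *irreducible*.

**Lemma 7.** *In an irreducible map, every connected subgraph of $R$ of weight at most $350t^3$ lies in a collar.*

*Proof.* Suppose not. Add to the subgraph all cuffs that it meets, obtaining $K$ with $w(K)\le400t^3$. Let $U$ be one of the surfaces obtained by cutting along $K$, shrunk slightly away from $K$. The closure $V$ of $\Sigma\setminus U$ is a connected surface containing $K$, and Euler's formula gives
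$$g=g_U+g_V+2(b_U-1).$$

If $g_U=g$, then $g_V=0$ and $b_U=1$. In that case $V$ contains at least two cuffs of $\Sigma$, since otherwise $V$ is a collar or an interior disc, and $K$ lies in a collar. Hence $c_U<c$. So every piece has smaller type, a contradiction. ∎

## 4. From arcs to scattered paths

An *arc system* is a family $\alpha_1,\dots,\alpha_k$ of disjoint simple arcs in $\Sigma$, each joining a vertex of $A$ to a vertex of $B$ and otherwise avoiding $\partial\Sigma$. Each vertex of $A\cap B$ is a one-point arc. The arcs may cross $G$ freely.

Let $W=\langle a_1,\dots,a_k\mid a_1^2=\dots=a_k^2=1\rangle$. Its Cayley graph $\mathbb T$ is a tree, in which the edge $\{x,xa_i\}$ has *colour* $i$. We view $\mathbb T$ as a metric space whose edges are unit intervals.

Let $\widetilde\Sigma$ be the universal cover of $\Sigma$, with lifted graphs $\widetilde G\subseteq\widetilde R$. An arc system defines a function $\Phi:\widetilde\Sigma\to\mathbb T$ as follows. The lifts of the nontrivial arcs are disjoint, and each separates $\widetilde\Sigma$. So they divide it into regions whose adjacency graph is a tree. Label one region by the identity, and multiply the label on the right by $a_i$ whenever a lift of $\alpha_i$ is crossed.

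- A point on no lifted arc maps to the label of its region.
- A lift of a nontrivial arc maps to the midpoint of the edge joining the labels on its two sides.
- A lift of a one-point arc $\alpha_i$ in a region labelled $x$ maps to the midpoint of $\{x,xa_i\}$.

A deck transformation multiplies all labels on the left by one element of $W$. Thus $\Phi$ is equivariant for a colour-preserving action of the deck group on $\mathbb T$.

For a curve $\gamma$ in $\widetilde\Sigma$, let $\|\gamma\|$ be the distance between the $\Phi$-images of its ends. For a curve in $\Sigma$, use any lift. This quantity has the following properties.

- It is subadditive, and invariant under homotopy with fixed ends.
- It is at most the number of distinct lifted arcs met by the lifted curve.
- It equals $1/2$ for every edge of $R$ contained in $\partial\Sigma$.

A walk in $R$ or $\widetilde R$ is *legal* if each of its subwalks without radial edges has length at most $1$. A *traverse* is a walk with both ends, and no internal vertex, on the boundary.

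**Lemma 8.** *Suppose that, for some arc system and some $0<\eta<1$, every legal traverse $\gamma$ satisfies*
$$\|\gamma\|\le(1-\eta)\,r(\gamma)+\tfrac14.\tag{2}$$
*Then $G$ has a scattered $A$–$B$ linkage.*

*Proof.* **Mapping faces to the tree.** Let $f$ be a face node of $\widetilde R$ in the interior of $\widetilde\Sigma$, and let $y$ be a vertex of $\widetilde R$ on the boundary. Let $r(f,y)$ be the minimum of $r(\gamma)$ over legal $f$–$y$ walks with no internal vertex on the boundary. This is finite for at least one $y$, since the radial edges connect $R$. For $x\in\mathbb T$, define
$$\psi_f(x)=\sup_y\bigl(\operatorname{dist}(x,\Phi(y))-(1-\eta)\,r(f,y)\bigr),$$
where $y$ ranges over the boundary vertices with $r(f,y)<\infty$.

Two such walks from $f$ combine into a legal traverse. So by (2), the balls with centres $\Phi(y)$ and radii $(1-\eta)r(f,y)+\frac18$ pairwise intersect. They are compact subtrees, so they have a common point. Hence $\psi_f$ is finite and attains a minimum, of value at most $\frac18$, at some point $o_f$.

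We claim that
$$\psi_f(x)=\psi_f(o_f)+\operatorname{dist}(x,o_f)\qquad\text{for all }x\in\mathbb T.\tag{3}$$
Indeed, moving slightly from $o_f$ towards $x$ decreases, by a common amount, all terms for which $\Phi(y)$ lies in the component of $\mathbb T-o_f$ containing $x$. By minimality, the remaining terms have supremum $\psi_f(o_f)$ at $o_f$. Each of them increases by exactly $\operatorname{dist}(x,o_f)$ on moving to $x$, and no term increases by more. This proves (3).

In particular $o_f$ is unique, so $f\mapsto o_f$ is equivariant. Applying (3) to both $f$ and $f'$ and adding gives
$$\operatorname{dist}(o_f,o_{f'})\le\sup_x|\psi_f(x)-\psi_{f'}(x)|.\tag{4}$$

Let $h(f)$ be a vertex of $\mathbb T$ nearest to $o_f$. The deck group acts freely on face nodes, so we can make these choices equivariantly. On boundary vertices of $\widetilde R$, put $h=\Phi$.

**Claim.** *If $P$ is a walk of length at most $1$ in $\widetilde G$, then $h$ maps all terminals on $P$, and all face nodes adjacent to $P$, into a single closed edge of $\mathbb T$.*

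First suppose $P$ contains no terminal, and let $f,f'$ be face nodes adjacent to $P$.

- If both are interior, then $r(f,y)\le r(f',y)+1$ for all $y$, and vice versa. By (4), $\operatorname{dist}(h(f),h(f'))\le(1-\eta)+\frac12+\frac12<2$.
- If only $f$ is interior, then $r(f,f')\le1$, so $\operatorname{dist}(h(f),h(f'))\le1+\frac18+\frac12<2$.
- If neither is interior, then (2) bounds this distance by $\frac54$.

So the images are vertices pairwise at distance at most one, and they lie in one edge.

Now suppose $P$ contains a terminal. Consecutive terminals on $P$ are joined by a legal traverse with $r=0$. By (2), all terminals on $P$ map to the same midpoint $\mu$. Each face node $f$ adjacent to $P$ is joined to one of these terminals by a legal walk with $r=\frac12$ and no internal boundary vertex. Whether $f$ is interior or not, this gives $\operatorname{dist}(h(f),\mu)\le\frac12+\frac18+\frac12<\frac32$. So $h(f)$ is an end of the edge containing $\mu$. This proves the claim.

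**Extracting the paths.** Give an edge of $G$ colour $i$ if the two faces beside one of its lifts map under $h$ to the two ends of an edge of colour $i$. By equivariance this does not depend on the lift.

Apply the claim to a single vertex. Around a nonterminal, the faces form a cyclic sequence with values in one edge of $\mathbb T$, so every colour has even degree there.

At a terminal on $\alpha_i$, the faces form a linear sequence with values in one edge of colour $i$. Its first and last members are boundary face nodes, where $h=\Phi$, and their values differ exactly when $\alpha_i$ is nontrivial.

So, for each nontrivial $\alpha_i$, the vertices of odd degree in colour $i$ are exactly its two ends. Join them by a path $P_i$ of colour $i$. For a one-point arc put $P_i=\alpha_i$.

If a walk of length at most $1$ joins $P_i$ to $P_j$, then the edge of $\mathbb T$ that the claim provides for a lift of this walk has both colours $i$ and $j$. Hence $i=j$, and the linkage is scattered. ∎

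## 5. Irreducible maps without tight cycles

We verify (2) separately for short and long traverses.

**Lemma 9.** *In an irreducible map with any arc system, every traverse $\gamma$ with $w(\gamma)\le350t^3$ satisfies $\|\gamma\|\le r(\gamma)$.*

*Proof.* Suppose $\|\gamma\|>r(\gamma)$. By Lemma 7, $\gamma$ lies in a collar of a cuff $C$. Let $m=r(C)$ be the number of terminals on $C$.

Suppose $m=1$. Then $\Phi$ maps each component of the preimage of $C$ into one edge of $\mathbb T$, with all its terminals mapping to the midpoint. Since $\gamma$ is homotopic into $C$, the value $\|\gamma\|$ is at most half the number of ends of $\gamma$ that are face nodes. This is at most $r(\gamma)$, a contradiction.

So $m\ge2$. Every walk $\beta$ in $C$ homotopic to $\gamma$ satisfies $r(\beta)\ge\|\beta\|=\|\gamma\|>r(\gamma)$.

Suppose $\Sigma$ is a disc. Then the ends of $\gamma$ are distinct, and $\gamma$ contains a path $Q$ between them. This path has fewer radial edges than either path of $C$ between these ends. Cutting along $C\cup Q$ gives two discs, each with fewer than $m$ face nodes on its boundary. Both pieces have fewer than $m$ terminals, contradicting irreducibility.

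Suppose $\Sigma$ is not a disc. Let $\beta$ be the non-backtracking walk in $C$ that is homotopic to $\gamma$ in the collar. Continue in the same direction along a walk $\beta'$ back to the start of $\beta$, so that $\beta\beta'$ winds $n\ge1$ times around $C$. The closed walk $\gamma\beta'$ also winds $n$ times, and $r(\gamma\beta')<nm$.

Decompose $\gamma\beta'$ into cycles and edges traversed back and forth. At least $n$ of the cycles are noncontractible in the collar. One of these, say $L$, has $r(L)<m$. Let $K$ consist of $C$, $L$ and, if these are disjoint, a minimal $C$–$L$ path contained in $\gamma$. Then $w(K)\le400t^3$.

After $C$ is capped, $L$ bounds a disc containing $K$. Since $K$ is connected, the surfaces obtained by cutting inside this disc are discs, so their pieces have smaller type. The one remaining surface is homeomorphic to $\Sigma$, and its piece has $t-m+\max(1,r(L))<t$ terminals. This contradicts irreducibility. ∎

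**Lemma 10.** *In an irreducible map without tight cycles, let $C$ be a cuff with $p=p(C)\ge2$. Every closed walk of $R$ freely homotopic to $C^n$ has weight at least $(p+1)|n|$.*

*Proof.* Since $p\neq0$, there are at least two cuffs. Consider the cover of $\Sigma$ corresponding to the infinite cyclic subgroup generated by $C$. Its interior is an open annulus. The walk lifts to a closed walk with winding number $n$, whose decomposition into cycles contains at least $|n|$ cycles with winding number $\pm1$.

Suppose one of these has weight less than $p+1\le t+1$. Its projection avoids $\partial\Sigma$, is freely homotopic to $C^{\pm1}$, and by Lemma 7 lies in a collar of some cuff $C'$. So $C'=C$ or $\Sigma$ is an annulus, and in both cases $p(C')=p$. The projection contains a cycle that is noncontractible in this collar. That cycle is tight, a contradiction. ∎

**Lemma 11.** *An irreducible map without tight cycles has an arc system such that every walk $\gamma$ in $R$ with both ends on $\partial\Sigma$ satisfies*
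$$\|\gamma\|\le\frac{t}{t+1}\,w(\gamma)+20t^2.\tag{5}$$

*Proof.* Put $\lambda=8t^2$. Give the terminals in $A\setminus B$ sign $+$, and those in $B\setminus A$ sign $-$.

To avoid degenerate collars, glue an annulus $C\times[0,1]$ to each cuff $C$. Extend $R$ by a copy of $C$ on the new boundary, with the same weights, and join each vertex of $C$ to its copy by an edge of weight zero. Move the terminals to their copies.

Collapsing the added annuli preserves the weights of walks, so the conclusions of Lemmas 7 and 10 remain true. The collapse is also homotopic, relative to the boundary, to a homeomorphism. It therefore suffices to prove (5) for the enlarged surface and graph, which we again call $\Sigma$ and $R$. The cuffs now have pairwise disjoint collars bounded by cycles of weight at most $\lambda$.

**Step 1: drawing arcs in an annulus.** Suppose $\Sigma$ has at least two cuffs. Let $\Delta\subseteq\Sigma$ be an annulus bounded by a cuff $C$ and a cycle $L$ of $R$ with $w(L)\le\lambda$. Put $p=p(C)$. Fix a face node $b$ on $C$ and a nonterminal vertex $x$ of $R$ on $L$.

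A component $\widetilde\Delta$ of the preimage of $\Delta$ is an infinite strip. Let $\tau$ generate its stabilizer in the deck group, and fix a lift $\tilde b$ of $b$ on it. If $p\ge2$, define on $V(\widetilde R)$
$$u(y)=\inf_{n\in\mathbb Z}\bigl(\operatorname{dist}_w(\tau^n\tilde b,y)+(p+1)n\bigr).$$
By Lemma 10, $u$ is finite and $u(\tilde b)=0$. It is $1$-Lipschitz for $w$, and $u(\tau y)=u(y)+p+1$. Choose the lift $\tilde x$ of $x$ on the strip with $0\le u(\tilde x)<p+1$. If $p\le1$, choose any lift on the strip.

Take a simple arc $\sigma$ across $\Delta$ from $b$ to $x$ whose lift $\tilde\sigma$ joins $\tilde b$ to $\tilde x$. Cutting $\Delta$ along $\sigma$ gives a rectangle with bottom $C$ and top $L$. Repeatedly join, by an arc near the bottom, two oppositely signed terminals that are consecutive among the signed terminals not yet joined. Exactly $p$ signed terminals remain, all with the same sign. Join them by disjoint arcs to any $p$ prescribed interior points of the top. All these arcs avoid $\sigma$.

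If $L$ is also a cuff, so that $\Delta=\Sigma$, first perform the same pairing at the top, and use its $p$ remaining signed terminals as the prescribed points.

We claim that, however the arc system is completed outside $\Delta$:

> **(∗)** Inequality (5) holds for every walk in $\widetilde R$ whose ends lie on the boundary of the same strip over $\Delta$.

By equivariance we may assume that the strip is $\widetilde\Delta$. The function $\Phi$ is constant on $\tau^n\tilde\sigma$; call its value $\phi_n$. The rectangle can be crossed from side to side meeting only the $p$ bottom-to-top arcs, so $\operatorname{dist}(\phi_n,\phi_{n+1})\le p$.

Let the ends $y,y'$ of the walk $\gamma$ lie in rectangles $n,n'$, where rectangle $n$ lies between $\tau^n\tilde\sigma$ and $\tau^{n+1}\tilde\sigma$. Each rectangle meets at most $t$ lifted arcs, so
$$\|\gamma\|\le\operatorname{dist}(\phi_n,\phi_{n'})+2t.$$

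If $p=0$, the values $\phi_n$ are all equal. If $p=1$, consecutive values differ by the same involution $a_i$, so they all lie in one edge. In both cases (∗) follows.

If $p\ge2$, note that $y$ is within $w$-distance $\lambda$ of $\tau^n\tilde b$ or $\tau^n\tilde x$. Thus $|u(y)-(p+1)n|\le\lambda+p+1$, and similarly for $y'$. Hence $(p+1)|n-n'|\le w(\gamma)+2\lambda+2(p+1)$, and
$$\|\gamma\|\le p|n-n'|+2t\le\frac{t}{t+1}w(\gamma)+2\lambda+4t.$$
This proves (∗).

**Step 2: two special cases.** If $\Sigma$ is an annulus, (∗) with $\Delta=\Sigma$ proves the lemma.

If $\Sigma$ has one cuff $C$, then $p(C)=0$. Pair all signed terminals inside a collar, as in the rectangle above. The preimage of the rest of the surface is connected and avoids the arcs, so $\Phi$ is constant on it. Every boundary point can be joined to this preimage by a curve meeting at most $t$ lifted arcs. Hence $\|\gamma\|\le2t$.

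From now on, $\Sigma$ has cuffs $C_1,\dots,C_c$ with $c\ge2$ and is not an annulus.

**Step 3: drawing arcs between the collars.** Choose pairwise disjoint collars $\Delta_i$ of the $C_i$, bounded by cycles $L_i$ of $R$ of weight at most $\lambda$, with inclusion-maximal union. Let $\Sigma_0$ be the closure of their complement. The graph $R_0=R\cap\Sigma_0$ is connected, since $R$ and each $L_i$ are connected.

Every cycle of $R_0$ that is noncontractible in $\Sigma$ and avoids all the $L_i$ has weight more than $\lambda$. Otherwise, by Lemma 7, it would bound a collar of some $C_i$. That collar would properly contain $\Delta_i$ and avoid the other $\Delta_j$, contrary to maximality.

Define $w_0$ on $R_0$ by adding $\lambda$ to the weight of each edge with an end on some $L_i$. Every closed walk of $R_0$ that is noncontractible in $\Sigma$ now has $w_0$-weight at least $\lambda$.

Choose vertices $x_i\in L_i$. Let $\Upsilon\subseteq R_0$ be a tree that is the union of $w_0$-shortest paths from $x_1$ to $x_2,\dots,x_c$. Let $D$ be a thin regular neighbourhood of $\Upsilon$ in $\Sigma_0$, which is a disc. We take it so thin that a walk of $\widetilde R$ meeting a lift of $D$ contains a vertex of the corresponding lift of $\Upsilon$.

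Mark $p(C_i)$ points of $L_i\cap D$ other than $x_i$, and give them the sign of $|A\cap C_i|-|B\cap C_i|$. The marked points lie on $\partial D$ and their signs sum to zero. So they can be matched in oppositely signed pairs by disjoint arcs in $D$. Apply Step 1 in each $\Delta_i$, with $x=x_i$ and the marked points prescribed. This gives an arc system.

**Step 4: walks between strips.** Call the components of the preimages of the $\Delta_i$ *strips*. Let $\delta$ be a walk in $\widetilde R$ joining two different strips, with no internal vertex in a strip. We show that
$$w(\delta)\ge100t^2\qquad\text{and}\qquad\|\delta\|\le\tfrac14w(\delta)+5t^2.\tag{6}$$

Suppose the projection of $\delta$ joins $L_i$ to $L_j$ and $w(\delta)<100t^2$. By Lemma 7, this projection lies in a collar together with $L_i$ and $L_j$. Both cycles are noncontractible in the collar and $\Sigma$ is not an annulus, so $i=j$. The collar deformation retracts onto $L_i$. Hence the ends of $\delta$ lie on the same lift of $L_i$, a contradiction.

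For the second inequality, consider a walk in the preimage of $R_0$ of $w_0$-weight less than $\lambda/2$. It meets at most one lift of any $w_0$-shortest path $Q$. Otherwise, the projection of a subwalk between two lifts, closed up along $Q$, would be a noncontractible closed walk of $w_0$-weight less than $\lambda$. So such a walk meets at most $t$ lifts of $\Upsilon$.

We have $w_0(\delta)\le w(\delta)+2\lambda$. So the vertex sequence of $\delta$ splits greedily into at most $2w(\delta)/\lambda+5$ blocks, each spanning $w_0$-weight less than $\lambda/2$. Each lift of $D$ meets at most $t$ lifted arcs. Hence $\delta$ meets at most $t^2(2w(\delta)/\lambda+5)$ lifted arcs, which proves (6).

**Step 5: summing.** Lift $\gamma$. Follow it to its last vertex in the strip where it starts, then to its next vertex in any strip, then to its last vertex in that strip, and so on. This writes the lift as
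$$\gamma_0\,\delta_1\,\gamma_1\cdots\delta_s\,\gamma_s,$$
where (∗) applies to each $\gamma_j$ and (6) applies to each $\delta_j$. By (6),
$$\|\delta_j\|+20t^2\le\tfrac12w(\delta_j)\le\frac{t}{t+1}w(\delta_j).$$
So each $\delta_j$ absorbs the additive error of $\gamma_j$, and only the error of $\gamma_0$ remains. Summing gives (5). ∎

**Proposition 12.** *An irreducible map without tight cycles has a scattered $A$–$B$ linkage.*

*Proof.* Use the arc system of Lemma 11, and put $\eta=1/(800t^3)$. Let $\gamma$ be a legal traverse and write $r=r(\gamma)$. It has at most $r+1$ maximal subwalks in $G$, and only its first and last edges carry extra weight. Thus
$$w(\gamma)\le\Bigl(1+\frac1{2t}\Bigr)r+2t+3.$$

If $r\le200t^3$, then $w(\gamma)\le350t^3$, and Lemma 9 gives $\|\gamma\|\le r\le(1-\eta)r+\frac14$.

If $r>200t^3$, then (5) gives
$$\|\gamma\|\le\Bigl(1-\frac1{2t+2}\Bigr)r+25t^2\le\Bigl(1-\frac1{4t+4}\Bigr)r\le(1-\eta)r.$$

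So (2) holds, and Lemma 8 applies. ∎

## 6. Proof of Theorem 3

We induct on the type $(g,c,t)$. The case $t\le1$ is trivial, so let $t\ge2$. Put $s=g+2t+800t^3$. There are only finitely many smaller types $(g',c',t')$ with $t'\le s$. Let $N_0$ be a constant valid for all of them, and set
$$N_1=800t^4+s\,4^sN_0,\qquad N=N_1+2t^2(t+1).$$

**Claim.** *An $N_1$-robust instance that is a map of type $(g,c,t)$ without tight cycles has a scattered linkage.*

If the map is irreducible, apply Proposition 12. Otherwise, cut along a subgraph $K$ witnessing reducibility. The set $E(K)\cap E(G)$ has length at most $2t\cdot w(K)\le800t^4$.

By (1), each piece has at most $s$ terminals, and at most $s$ pieces have more than one. By Lemma 5, contracting further edges of total length at most $s4^sN_0$ makes all pieces good.

By Lemma 6, there is therefore a set $F$ of length at most $N_1$ such that $G/F$, with the image of $A\cup B$ as terminal set, is good. By robustness, $G/F$ has $|A|$ disjoint paths between the images of $A$ and $B$. So it has scattered ones, and these lift to $G$. This proves the claim.

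**Reduction to a map.** Now let $(G,A,B)$ be any $N$-robust instance of type $(g,c,t)$. Each component inherits both the robustness and the type, so we may assume that $G$ is connected. By induction, we may assume that $(G,A\cup B)$ has no smaller type.

The embedding then has minimum Euler genus, so all its faces are discs [9]. Moreover $|A\cup B|=t$, and all $c$ covering faces are needed. Assign each terminal to one corner of one of these faces. From each of these faces, remove an open disc whose boundary meets $G$ exactly at the assigned corners. This gives a map of type $(g,c,t)$.

**Linkages cross tight cycles exactly.** Let $L$ be a tight cycle around a cuff $C$. Put $p=p(C)$ and $F_L=E(L)\cap E(G)$. Since $w(L)<p+1$, the set $F_L$ has length less than $2t(t+1)$, and $L$ has at most $p$ face nodes. So $L\cap G$ has at most $p$ components.

The cycle $L$ separates $\Sigma$ and avoids the terminals. One side, which we call *upstream*, contains $p$ more vertices of $A$ than of $B$. So every linkage has at least $p$ paths from upstream to downstream. By robustness, $L\cap G$ has exactly $p$ components. These are paths, because $p\ge2$.

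Once these paths are contracted, every $A$–$B$ linkage meets the $p$ resulting vertices in $p$ different paths. Each of them crosses from upstream to downstream at that vertex.

**Cutting along tight cycles.** Choose a maximal family $\mathcal L$ of pairwise disjoint tight cycles. Cut along all of them, and contract the copies of the sets $F_L$.

Each resulting surface $U$ carries a map $G_U$. Indeed, a face whose node lies on a cycle of $\mathcal L$ splits into two discs, each with one segment, and no other face is split. The ends of each segment are joined by the rest of its facial walk, so $G_U$ is connected.

Define $A_U$ and $B_U$ as follows. Original terminals keep their roles. The $p$ vertices arising from $L\in\mathcal L$ are added to $B_U$ on its upstream side and to $A_U$ on its downstream side.

*Each instance $(G_U,A_U,B_U)$ is $N_1$-robust.* At most $t$ cycles of $\mathcal L$ border $U$. Given $F\subseteq E(G_U)$ of length at most $N_1$, apply the $N$-robustness of $G$ to the union of $F$ and the sets $F_L$ of these cycles. Contract these sets $F_L$, and shorten the images of the linkage paths to paths. By the description of the crossings above, each path meets $G_U$ in one subpath or not at all. These subpaths form an $A_U$–$B_U$ linkage, and no component of $(V(G_U),F)$ meets two of them.

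*Each instance $(G_U,A_U,B_U)$ has a scattered linkage.* If $\mathcal L=\emptyset$, this is the claim. Otherwise $c\ge2$, and there are two cases.

- If $\Sigma$ is an annulus, each $U$ is an annulus with at most $t$ terminals, because each original cuff has at least $p$ terminals.
- Otherwise, one $U$ is homeomorphic to $\Sigma$ and has at most $t$ terminals. The rest are annuli with at most $2t$ terminals, and these have smaller type.

So each map $G_U$ either is covered by $N_0$ or has type exactly $(g,c,t)$. In the latter case it has no tight cycle. Indeed, such a cycle avoids $\partial U$, so it is a cycle of $R$ of the same weight, disjoint from all members of $\mathcal L$. Every cuff of $U$ is equal or parallel to a cuff of $\Sigma$ with the same value of $p$. So the cycle would be tight in $\Sigma$, contrary to the maximality of $\mathcal L$. The claim therefore applies to $G_U$.

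**Gluing.** Take the union of these scattered linkages in $G/\bigcup_{L\in\mathcal L}F_L$. Each new terminal ends one path and starts another, so the union contains an $A$–$B$ linkage whose paths are components of the union.

Consider a walk of length at most $1$ with both ends in the union, and split it at the new terminals. Each part lies in one $G_U$ and has both ends on the scattered linkage of $G_U$. So the ends of each part lie on the same path, and the ends of the whole walk lie in the same component of the union.

The $A$–$B$ linkage is therefore scattered, and it lifts to $G$. This proves Theorem 3, and with it Theorem 1. ∎

## 7. Proof of Theorem 2

We give the construction for $d=2$. For general even $d$, replace every edge by a path of length $d/2$; the same argument applies with all distances scaled.

Let $n=2^h$. Take a complete binary tree of height $h$, with root $o$ and leaves $v_1,\dots,v_n$ from left to right. Join each $v_i$ to new vertices $s_i$ and $t_i$ by paths of length $h$, called *legs*. For $1\le i<n$, join $t_i$ to $s_{i+1}$ by a new path of length $h$, called *link $i$*. The graph is planar. Put
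$$S=\{o,s_1,\dots,s_n\},\qquad T=\{o,t_1,\dots,t_n\},\qquad k=n+1.$$

**No $n$ balls of radius less than $h/2$ meet all $S$–$T$ paths.** Suppose they do. The root and the $n-1$ links are $n$ $S$–$T$ paths pairwise at distance at least $h$, so each ball meets exactly one of them.

Consider the $n$ paths $Q_i$, where $Q_i$ is formed by the two legs at $v_i$. The ball containing $o$ meets none of them. A ball meeting a link cannot reach the tree and cannot contain both ends of the link. Being connected, it meets at most one $Q_i$. So some $Q_i$ is missed, a contradiction.

**There are no $n+1$ $S$–$T$ paths pairwise at distance more than $2$.** Suppose there are. Every vertex of $S\cup T$ is then an end of one of them, and $o$ is a one-vertex path. Each link either is one of the paths or shares no edge with them; in the latter case call it *unused*. Regard the nonexistent links $0$ and $n$ as unused.

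For a tree vertex $x$ with descendant leaves $v_a,\dots,v_b$, let $G_x$ consist of the subtree at $x$, its legs, and the links $a,\dots,b-1$. We show by induction on the height of $x$:

> If links $a-1$ and $b$ are unused, then $x$ lies on a nontrivial path of the family that is contained in $G_x$.

Under this hypothesis, a path can enter or leave $G_x$ only through the edge from $x$ to its parent. Since $G_x$ contains equally many vertices $s_i$ and $t_i$, no path does so. If $x$ is a leaf, the path from $s_a$ must therefore pass through $x$.

Otherwise, let $y$ and $z$ be the left and right children of $x$. If the link between $G_y$ and $G_z$ were unused, induction would place $y$ and $z$ on different paths, although they are at distance $2$. So this link is a path of the family, and it ends in $G_y$. Some path starting in $G_y$ must then leave $G_y$, and it can do so only through the edge $yx$. This completes the induction.

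Taking $x=o$ contradicts the fact that $o$ is a one-vertex path. ∎
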